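\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Defn}[Th]{Definition}
\renewcommand{\refname}{Literature Cited}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\begin{center}
{\LARGE Brownian Motion with a Given Marginal at a Stopping Time Independent of the Position}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Key Words: Skorokhod embedding, Wald's identity, Lee--Yang property, Riemann $\xi$ function.

\begin{abstract}
This article treats the problem, due to De Meyer, Roynette, Vallois and Yor, of deciding which laws $\mu$ can be embedded in Brownian motion $B$ by a standard stopping time $T$ that is independent of $B_T$. It is proved that every law with the Lee--Yang property can be embedded in this way. The same is proved, without assuming the Riemann hypothesis, for the law with moment generating function $\xi(\frac12+z)/\xi(\frac12)$. A necessary and sufficient condition is given for a general law, and an example with five atoms shows that Wald's identity, which is necessary, is not sufficient.

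The method solves the problem explicitly for one geometric or exponential time, composes such times, and passes to a limit. The main task is to show that the intermediate measures are non-negative.
\end{abstract}

\section{Introduction}

\subsection{The Result and Method of Proof}
Let $B$ be a Brownian motion started at $0$. Call a law $\mu$ \emph{attainable} if there is a finite stopping time $T$ such that $(B_{t\wedge T})$ is uniformly integrable, $B_T$ has law $\mu$, and $T$ and $B_T$ are independent. Wald's identity then factorises:
\begin{equation}\label{wald}
\E[e^{-z^2T/2}]\int_\R e^{zx}\mu(dx)=1,\qquad z\in\R .
\end{equation}
The classical solutions of this equation are the Lee--Yang laws, whose characteristic functions have only real zeros. For these, (\ref{wald}) holds with $T$ a constant plus a sum of independent exponential variables. The identity concerns only the two marginal laws, and does not produce a stopping time.

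It is shown here that the stopping time exists for every Lee--Yang law, and also for the law associated with Riemann's $\xi$ function, whether or not that law is Lee--Yang. It does not exist for every solution of (\ref{wald}). There are five steps.
\begin{enumerate}
\item For the simple random walk, each pair of zeros of the generating function of the target is traded for one geometric waiting time (theorem~\ref{thrw}, proved in section~\ref{secrw}).
\item For Brownian motion, the resolvent gives the law of the particles not yet stopped at an exponential time. This yields a criterion for attainability and the continuous version of the geometric step (theorem~\ref{thcrit}, proved in section~\ref{seccrit}).
\item Removing the lowest zeros of a characteristic function is shown to leave a characteristic function. The exponential steps can therefore be composed, and a limit gives every Lee--Yang law (theorem~\ref{thly}, proved in section~\ref{secly}).
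\item A pair of non-real zeros corresponds to a waiting time with a signed density. Positivity is restored by carrying an auxiliary real zero through the construction. This deals with $\xi$ (theorem~\ref{thxi}, proved in section~\ref{secxi}).
\item The criterion is shown to fail for an explicit solution of (\ref{wald}) (theorem~\ref{thex}, proved in section~\ref{secex}).
\end{enumerate}

\subsection{Background}
De Meyer, Roynette, Vallois and Yor~\cite{DRVY} studied attainable laws. They established (\ref{wald}), showed that $T$ is constant if it has all exponential moments, and gave many examples. Typical ones are the first times at which $|B|$, Pitman's process, or the age of the current excursion reaches a given level. Ackermann, Lorang and Roynette~\cite{ALR} considered random walks, and recorded the classification of the possible laws as open in both settings. Equation (\ref{wald}) has been studied in its own right by Roynette and Yor~\cite{RY} and, in connection with van Dantzig's problem, by Konstantopoulos, Patie and Sarkar~\cite{KPS}. As far as the author knows, attainability has not previously been proved for the whole Lee--Yang class, or for the $\xi$ law, even under the Riemann hypothesis.

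The plan of the proof comes from Noble~\cite{No}, who constructs a time homogeneous diffusion with a given marginal at a fixed time; see~\cite{EHJT} for another proof. At a geometric time his problem is solved explicitly by the resolvent, as in Cox, Hobson and Ob\l\'oj~\cite{CHO}. For a sum of geometric times, the initial and terminal laws are related by a polynomial in the generator. He splits off one linear factor, proves that the intermediate vector is a probability, and finally lets the number of factors grow.

That scheme is followed here, with different unknowns. In~\cite{No} the clocks are given, and the generator is found by a fixed point theorem. Here the generator is given and the rates of the clocks are read off from the zeros of the target. Positivity of the intermediate measures is derived from a theorem on polynomials of Barnard, Dayawansa, Pearce and Weinberg~\cite{BDPW}.

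Chains of intermediate laws given by partial products over a spectrum were used for birth and death processes by Diaconis and Miclo~\cite{DM} and Fill~\cite{Fi}, and the coupling in section~\ref{secrw} is of their type. The passage from occupation measures to stopping times is due to Rost~\cite{Ro}.

\subsection{Motivation}
By the theorem of Lee and Yang~\cite{LY}, the magnetisation of any finite Ising ferromagnet in zero field has a Lee--Yang law; see Newman~\cite{Ne}. Theorems~\ref{thrw} and~\ref{thly} produce this law by stopping a single random walk or Brownian path, at a time which reveals nothing about the outcome.

Several laws related to $\xi$ arise from Brownian motion~\cite{BPY}. The Riemann hypothesis states that the law considered here is Lee--Yang. One consequence of the hypothesis is that $y\mapsto 1/\xi(\frac12+y)$ is positive definite; see Gr\"ochenig~\cite{Gr} and~\cite{KPS}. Theorem~\ref{thxi} gives this consequence unconditionally.

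\section{Definitions and Results}

\subsection{Attainable laws and Lee--Yang laws}
As in~\cite{DRVY,ALR}, the filtration may be larger than the natural one, so independent randomisation is allowed. A finite stopping time is \emph{standard} if the stopped process is uniformly integrable.

\begin{Defn}[Admissible function]
Let $\mu$ be a symmetric probability law with all exponential moments. Its moment generating function $M_\mu$ is even and entire, so
\[M_\mu(z)=\int_\R e^{zx}\mu(dx)=D_\mu(z^2/2)\]
for a unique entire function $D_\mu$. Functions of the form $D_\mu$ are called \emph{admissible}.
\end{Defn}

The characteristic function of $\mu$ is $y\mapsto D_\mu(-y^2/2)$. Convex combinations of admissible functions are admissible.

\begin{Defn}[Lee--Yang law]
Such a law $\mu$ is a \emph{Lee--Yang law} if
\begin{equation}\label{ly}
D_\mu(w)=e^{bw}\prod_j\Big(1+\frac w{\alpha_j}\Big),\qquad b\ge0,\quad 0<\alpha_1\le\alpha_2\le\cdots,\quad \sum_j\frac1{\alpha_j}<\infty .
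\end{equation}
The product may be empty, finite or infinite.
\end{Defn}

By~\cite{Ne}, these are exactly the symmetric laws with sub-Gaussian tails for which all zeros of $M_\mu$ are purely imaginary.

\begin{Defn}[Riemann law]
Let $\xi(s)=(s-1)\pi^{-s/2}\Gamma(\frac s2+1)\zeta(s)$ and
\begin{equation}\label{phi}
\Phi(x)=\sum_{n\ge1}\big(4\pi^2n^4e^{9x/2}-6\pi n^2e^{5x/2}\big)\exp(-\pi n^2e^{2x}).
\end{equation}
The function $\Phi$ is even and positive, and $\int e^{zx}\Phi(x)dx=\xi(\frac12+z)$; see~\cite[section 10.1]{Ti}. The \emph{Riemann law} is the law with density $\Phi/\xi(\frac12)$.
\end{Defn}

\subsection{Results}
The discrete result comes first, since it shows the mechanism without any limits.

\begin{Th}[Random walk at a sum of geometric times]\label{thrw}
Let $p(u)=\sum_{j=0}^Np_ju^j$ be a probability generating function of degree $N$ whose roots all lie on the unit circle. Let its non-real roots be $e^{\pm i\theta_k}$, $0<\theta_1\le\dots\le\theta_r<\pi$, and set $q_k=\cos^2(\theta_k/2)$. The simple symmetric random walk $S$ has a standard stopping time $T$, independent of $S_T$, with $\mathbb P(S_T=2j-N)=p_j$ for all $j$. Moreover $T=N+2\sum_kg_k$, where the $g_k$ are independent and $\mathbb P(g_k=n)=(1-q_k)q_k^n$ for $n\geq 0$.
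\end{Th}

\paragraph{Proof of theorem~\ref{thrw}} See section~\ref{secrw}. \qed

\begin{Th}[Criterion]\label{thcrit}
A law $\mu$ is attainable if and only if it is symmetric, has all exponential moments, and the functions $1/D_\mu(\lambda)$ and, for every $x\ge0$,
\begin{equation}\label{U}
U(\lambda,x)=\frac{2}{D_\mu(\lambda)}\int_{(x,\infty)}\frac{\sinh(\sqrt{2\lambda}\,(y-x))}{\sqrt{2\lambda}}\,\mu(dy)
\end{equation}
are completely monotone in $\lambda>0$.
\end{Th}

\paragraph{Proof of theorem~\ref{thcrit}} See section~\ref{seccrit}. \qed \medskip

When $T$ exists, $\frac{\lambda^r}{(r-1)!}(-\partial_\lambda)^{r-1}U(\lambda,|x|)$ is the density of the particles not yet stopped at an independent gamma time of shape $r$ and rate $\lambda$. This expression is automatically non-negative for $r=1$, and the criterion requires the same for every $r$. Theorem~\ref{thcrit} is a direct application of Rost's theorem. The work lies in deciding when the condition holds, which is done in the next three results.

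\begin{Th}[Lee--Yang laws]\label{thly}
Every Lee--Yang law is attainable. In the notation of (\ref{ly}), $T$ has the law of $b+\sum_jE_j/\alpha_j$, where the $E_j$ are independent standard exponential variables. Conversely, an attainable law for which $T$ has a law of this form is a Lee--Yang law.
\end{Th}

\paragraph{Proof of theorem~\ref{thly}} See section~\ref{secly}. \qed

\begin{Th}[Riemann law]\label{thxi}
There is a standard stopping time $T$, independent of $B_T$, such that
\[\E[e^{zB_T}]=\frac{\xi(\frac12+z)}{\xi(\frac12)}\quad(z\in\mathbb C),\qquad
\E[e^{-\lambda T}]=\frac{\xi(\frac12)}{\xi(\frac12+\sqrt{2\lambda})}\quad(\lambda\ge0).\]
In particular, $\xi(\frac12)/\xi(\frac12+y)=\E[e^{-y^2T/2}]$ is a characteristic function.
\end{Th}

\paragraph{Proof of theorem~\ref{thxi}} See section~\ref{secxi}. The proof uses the published verification~\cite{PT} of the Riemann hypothesis up to height $3\cdot10^{12}$, and no unproved hypothesis. \qed

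\begin{Th}[Wald's identity is not sufficient]\label{thex}
Let $K=\cosh(\sqrt3\pi/2)$ and
\[\mu=\frac1{1+K}\Big(\frac12\delta_0+\frac K2(\delta_{-1}+\delta_1)+\frac14(\delta_{-2}+\delta_2)\Big).\]
There is a positive random variable $T$ satisfying (\ref{wald}), but $\mu$ is not attainable.
\end{Th}

\paragraph{Proof of theorem~\ref{thex}} See section~\ref{secex}. \qed

\section{Proof of theorem~\ref{thrw}}\label{secrw}
The following result is quoted from~\cite{BDPW}. Arguments are taken in $(-\pi,\pi]$.

\begin{Th}[Barnard, Dayawansa, Pearce and Weinberg]\label{bdpw}
If the polynomial $\prod_{j}(1-u/a_j)$ has non-negative coefficients, then so does $\prod_{j:\,|\arg a_j|>\theta}(1-u/a_j)$, for every $\theta\ge0$.
\end{Th}

A version which removes one pair of roots at a time will be needed.

\begin{Lmm}\label{poly}
Let $p$ be a polynomial with non-negative coefficients and $p(0)>0$. Its roots in the open upper half plane can be listed as $a_1,\dots,a_r$, with multiplicity and in order of non-decreasing argument, so that $p(u)/\prod_{j\le k}(u-a_j)(u-\bar a_j)$ has non-negative coefficients for each $k\le r$.
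\end{Lmm}

\paragraph{Proof} By induction it is enough to find $a_1$ when $r\ge1$. Add a small positive number to each coefficient of $p$. Then rotate one conjugate pair of roots of least $|\arg|$ slightly towards the positive axis, by so little that the coefficients stay positive. This exhibits $p$ as a limit of polynomials of the same degree, with positive coefficients, whose least $|\arg|$ is attained by a single simple pair. Theorem~\ref{bdpw} removes exactly that pair. Along a subsequence, the pairs converge to a pair of roots of $p$ of least $|\arg|$, and the quotients converge. \qed

\paragraph{Proof of theorem~\ref{thrw}} The only possible real root of $p$ is $-1$, with multiplicity $l=N-2r$. With $c=\cosh z$, the target has moment generating function
\[e^{-Nz}p(e^{2z})=c^l\prod_{j=1}^r\frac{c^2-q_j}{1-q_j}.\]
By lemma~\ref{poly}, for $0\le k\le r$ there is a probability law $\nu_k$ on $\mathbb Z$ with moment generating function $c^l\prod_{j>k}(c^2-q_j)/(1-q_j)$. The target is $\nu_0$, and $\nu_r$ is the law of $S_l$. The transition matrix $P$ of the walk multiplies moment generating functions by $c$, so
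\begin{equation}\label{split}
\nu_kP^2=q_k\nu_k+(1-q_k)\nu_{k-1}.
\end{equation}

Give the walk the label $r$ at time $l$, and update the label after every two further steps. If the label is $k\ge1$ and the walk has arrived at $x$, lower the label to $k-1$ with probability $(1-q_k)\nu_{k-1}(x)/(\nu_kP^2)(x)$, using independent randomisation. By (\ref{split}) this number lies in $[0,1]$.

Suppose that, given the history of the labels, the position has law $\nu_k$, where $k$ is the current label. This holds at time $l$. By (\ref{split}), at the next update the label stays at $k$ with probability $q_k$, and the position then has conditional law $\nu_k$. Otherwise the label becomes $k-1$ and the conditional law is $\nu_{k-1}$. The supposition therefore holds at every update.

Let $T$ be the time at which the label reaches $0$. It has the stated form, and given $T$ the law of $S_T$ is $\nu_0$. Since $\E[T]<\infty$, it is standard. \qed

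\section{Exponential times and proof of theorem~\ref{thcrit}}\label{seccrit}

\paragraph{Notation} Let $\cG(dt,dx)=(2\pi t)^{-1/2}e^{-x^2/2t}\,dt\,dx$, $t>0$, be the Green measure of $(t,B_t)$. Let $D_0,D_1$ be admissible, with laws $\mu_0,\mu_1$. Write $D_0\prec D_1$ if $G=D_0/D_1$ is, on $[0,\infty)$, the Laplace transform of a probability law $\kappa$ on $[0,\infty)$, and
\[V:=(\delta_0\otimes\mu_0-\kappa\otimes\mu_1)*\cG\ \ge\ 0 .\]
The signed measure $V$ is determined by its transform
\begin{equation}\label{V}
\int e^{-\lambda t+iyx}\,V(dt,dx)=\frac{D_0(w)-G(\lambda)D_1(w)}{\lambda-w},\qquad \lambda>0,\quad w=-\frac{y^2}2 .
\end{equation}

Rost's theorem~\cite{Ro}, applied to the transient process $(t,B_t)$, states the following. If $\Pi$ is a probability law on $[0,\infty)\times\R$ and $\Pi*\cG\le\cG$, then there is a randomised stopping time $T$ such that $(T,B_T)$ has law $\Pi$.

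\begin{Lmm}\label{order}
\begin{enumerate}
\item[(a)] A law $\mu$ is attainable if and only if it is symmetric, has all exponential moments and satisfies $1\prec D_\mu$. In that case (\ref{wald}) holds.
\item[(b)] The relation $\prec$ is transitive.
\item[(c)] If $D_n\prec D$ for all $n$, and $D_n$ converges pointwise on $\R$ to an admissible $D_\infty$, then $D_\infty\prec D$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof} (a) Suppose that $\mu$ is attainable. Fatou's lemma and independence give $M_\mu(z)\E[e^{-z^2T/2}]\le1$, so $M_\mu$ is finite on $\R$. Since $B_{t\wedge T}=\E[B_T|\mathcal F_t]$, Jensen's inequality gives $e^{zB_{t\wedge T}}\le\E[e^{zB_T}|\mathcal F_t]$. The stopped exponential martingale is therefore uniformly integrable. This proves (\ref{wald}), which shows that $M_\mu$ is even and that $\kappa$ is the law of $T$. By the strong Markov property, $\int\varphi\,dV=\E\int_0^T\varphi(t,B_t)dt$ for $\varphi\in C_c(\R^2)$, so $V\ge0$.

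Conversely, if $1\prec D_\mu$, apply Rost's theorem to $\Pi=\kappa\otimes\mu$. The resulting time has mean $D_\mu'(0)<\infty$, so it is standard.

(b) If $D_0\prec D_1\prec D_2$, then, with the obvious indices, $\kappa_{02}=\kappa_{01}*\kappa_{12}$ and $V_{02}=V_{01}+(\kappa_{01}\otimes\delta_0)*V_{12}$.

(c) By the continuity theorems for characteristic functions and Laplace transforms, the laws $\mu_n$ and $\kappa_n$ converge weakly to probability laws, corresponding to $D_\infty$ and $D_\infty/D$. For $\varphi\in C_c(\R^2)$, the function $(s,x)\mapsto\int_0^\infty\E[\varphi(s+t,x+B_t)]dt$ is bounded and continuous. Hence $\int\varphi\,dV_n\to\int\varphi\,dV_\infty$, and $V_\infty\ge0$. \qed

\paragraph{Proof of theorem~\ref{thcrit}} By lemma~\ref{order}(a) and Bernstein's theorem, it may be assumed that $D_\mu$ is defined and that $G=1/D_\mu$ is the Laplace transform of a probability law. It remains to decide when $V\ge0$.

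Put $z=\sqrt{2\lambda}$. The resolvent density of $B$ is $e^{-z|x|}/z$, so the measure $\int e^{-\lambda t}V(dt,\cdot)$ has the even, continuous density
\[\frac1z\Big(e^{-z|x|}-G(\lambda)\int e^{-z|x-y|}\mu(dy)\Big).\]
For $x\ge0$, substituting $e^{-zx}=G(\lambda)\int e^{z(y-x)}\mu(dy)$ shows that this equals $U(\lambda,x)$. By Bernstein's theorem, $V\ge0$ if and only if $\int\varphi(x)U(\lambda,|x|)dx$ is completely monotone for each non-negative $\varphi\in C_c(\R)$. Completely monotone functions form a convex cone closed under pointwise limits. By continuity in $x$, the condition is therefore equivalent to complete monotonicity of each $U(\cdot,x)$. \qed \medskip

The next lemma is the continuous version of (\ref{split}). The case $\beta=\infty$ is a single exponential waiting time.

\begin{Lmm}[Real step]\label{real}
Let $0<\beta'\le\beta\le\infty$, with $\beta'$ finite. If $H$ and $(1+w/\beta')H$ are admissible, then so is $(1+w/\beta)H$, and
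\[(1+w/\beta)H\prec(1+w/\beta')H.\]
\end{Lmm}

\paragraph{Proof} The function $(1+w/\beta)H$ is a convex combination of the two given ones. The ratio
\[G(\lambda)=\frac{1+\lambda/\beta}{1+\lambda/\beta'}=\frac{\beta'}\beta+\Big(1-\frac{\beta'}\beta\Big)\frac{\beta'}{\lambda+\beta'}\]
is the Laplace transform of a mixture of $\delta_0$ and an exponential law. Furthermore
\begin{equation}\label{lin}
\frac1{\lambda-w}\Big(1+\frac w\beta-\frac{1+\lambda/\beta}{1+\lambda/\beta'}\Big(1+\frac w{\beta'}\Big)\Big)=\frac{1-\beta'/\beta}{\lambda+\beta'} .
\end{equation}
By (\ref{V}), $V=(1-\beta'/\beta)e^{-\beta't}dt\otimes\nu\ge0$, where $H=D_\nu$. \qed

\section{Removal of zeros and proof of theorem~\ref{thly}}\label{secly}

\paragraph{Description} To apply lemma~\ref{real} repeatedly, the tails of the product (\ref{ly}) must be admissible. This is deduced from lemma~\ref{poly} by approximating $\mu$ with laws on finite lattices. The approximation may create new zeros with small imaginary part and large real part, and these have to be removed too. A uniform count shows that, in the limit, removing them only translates the law.

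\begin{Lmm}[Removal of zeros]\label{peel}
Let $\mu$ be a symmetric law. Suppose that $M=M_\mu$ satisfies $M(x)\le e^{C(1+x^2)}$ on $\R$ and that its zeros have bounded real parts. Let $\tau>0$ be such that $M$ has no zero on the line $\Im z=\tau$, except possibly $i\tau$. Let $\chi_1,\dots,\chi_k$ consist of all the zeros with $0<\Im z<\tau$, counted with multiplicity, together with any number of copies of $i\tau$ up to its multiplicity. Then
\[\widetilde M(z)=M(z)\Big/\prod_{j=1}^k(1-z^2/\chi_j^2)\]
is the moment generating function of a symmetric probability law.
\end{Lmm}

\paragraph{Proof. Part 1: approximation.} Assume $k\geq1$. Let $L_n=\{j/n:j\in\mathbb Z,\ |j|\le n^2\}$. Let $X$ have law $\mu$, and let $X_n$ be the point of $L_n$ between $0$ and $X$ that is nearest to $X$. Mix the law of $X_n$ with the uniform law on $L_n$, giving the latter weight $e^{-n^2}$, and let $M_n$ be the moment generating function of the mixture. By symmetry,
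\[1\le M_n(x)\le M(x)+e^{n|x|-n^2}\le M(x)+e^{x^2/4},\qquad x\in\R,\]
and $M_n\to M$ locally uniformly on $\mathbb C$. The function $\Lambda_n=\log M_n$ is convex on $\R$ and $0\le\Lambda_n(x)\le C_1(1+x^2)$. Hence $|\Lambda_n'(x)|\le C_2(1+|x|)$. The constants $C_i$ do not depend on $n$.

\paragraph{Part 2: counting zeros.} Choose $\tau'>\tau$ such that $M$ has no zeros with $\tau<\Im z\le\tau'$, and an integer $r\ge e(\tau'+1)$. For $j\in\mathbb Z$ set
\[F(z)=M_n(j+z)\exp(-\Lambda_n(j)-\Lambda_n'(j)z).\]
Then $F(0)=1$. Since $|M_n(z)|\le M_n(\Re z)$, convexity gives
\[\log|F(z)|\le r\big(\Lambda_n'(j+r)-\Lambda_n'(j-r)\big),\qquad |z|\le r .\]
By Jensen's formula, the right hand side bounds the number of zeros of $M_n$ within distance $\tau'+1$ of $j$. For an integer $R\ge1$, the sum of these bounds over $|j|\le R$ telescopes. It follows that $M_n$ has at most $C_3R$ zeros with $|\Re z|\le R$ and $0<\Im z\le\tau'$. Summing over dyadic ranges, the zeros $\chi$ of $M_n$ in this strip satisfy
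\begin{equation}\label{far}
\sum_{|\Re\chi|\ge R}(\Re\chi)^{-2}\le 4C_3/R .
\end{equation}
By Hurwitz's theorem, for large $n$ the zeros of $M_n$ in the strip fall into two groups. The \emph{near} zeros converge, with multiplicities, to the zeros of $M$ with $0<\Im z\le\tau$. For the \emph{far} zeros, the least value of $|\Re\chi|$ tends to infinity.

\paragraph{Part 3: passage to the limit.} Write $M_n(z)=e^{-nz}p_n(e^{z/n})$, where $p_n$ is a polynomial with positive coefficients. For $n>\tau'/\pi$, the zeros in the strip correspond to the roots of $p_n$ with argument in $(0,\tau'/n]$. List them as in lemma~\ref{poly}, and let $Z_n$ be the initial segment which ends with the $k$th near zero. Since the list is ordered by imaginary part, the near zeros in $Z_n$ converge to $\chi_1,\dots,\chi_k$. Put
\[e_{n,\chi}(z)=\frac{\sinh((\chi-z)/2n)}{\sinh(\chi/2n)} .\]
This is a constant multiple of $e^{-z/2n}(e^{z/n}-e^{\chi/n})$, and equals $1$ at $z=0$. By lemma~\ref{poly},
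\[\widetilde M_n(x)=M_n(x)\Big/\prod_{\chi\in Z_n}|e_{n,\chi}(x)|^2,\qquad x\in\R,\]
is the moment generating function of a probability law.

The product over the near zeros converges to $\prod_j|1-x/\chi_j|^2$. This equals $\prod_j(1-x^2/\chi_j^2)$, because the list $(\chi_j)$ is invariant under $\chi\mapsto-\bar\chi$. For a far zero and $|x|\le|\Re\chi|/2$, the inequality $|\sinh s|\ge|\Re s|$ gives
\[\Big|\frac{d^2}{dx^2}\log|e_{n,\chi}(x)|^2\Big|\le\frac{2}{4n^2|\sinh((\chi-x)/2n)|^2}\le\frac8{(\Re\chi)^2}.\]
By (\ref{far}), there are real constants $c_n$ such that the product over the far zeros is $\exp(c_nx+o(1))$ for each fixed $x$. Thus the moment generating functions $e^{c_nx}\widetilde M_n(x)$ converge to $\widetilde M(x)$ for every real $x$. By the continuity theorem, $\widetilde M$ is the moment generating function of a probability law. It is even, so the law is symmetric. \qed

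\paragraph{Proof of theorem~\ref{thly}} Let $H_k(w)=e^{bw}\prod_{j>k}(1+w/\alpha_j)$. By (\ref{ly}), $\log M_\mu(x)\le(b+\sum_j\alpha_j^{-1})x^2/2$, and the zeros of $M_\mu$ are $\pm i\sqrt{2\alpha_j}$. Lemma~\ref{peel}, with $\tau=\sqrt{2\alpha_k}$, shows that $H_k$ is admissible. Lemma~\ref{real}, with $\beta=\infty$ and $\beta'=\alpha_k$, gives $H_k\prec H_{k-1}$.

By transitivity $H_k\prec D_\mu$ for each $k$. Hence $e^{bw}\prec D_\mu$, using lemma~\ref{order}(c) if the product is infinite. The deterministic time $b$ shows that $1\prec e^{bw}$. Therefore $1\prec D_\mu$ and $\mu$ is attainable. The law of $T$ is read off from (\ref{wald}).

Conversely, if $b+\sum_jE_j/\alpha_j$ is finite almost surely, then $\sum_j\alpha_j^{-1}<\infty$, and (\ref{wald}) gives (\ref{ly}). \qed

\section{Non-real zeros and proof of theorem~\ref{thxi}}\label{secxi}

\paragraph{Description} A conjugate pair of factors of $D_\mu$ contributes a damped sine wave in place of an exponential density. To compensate, an extra factor $1+w/\beta$, which does not belong to $D_\mu$, is attached to the intermediate functions. Each time a pair is passed, $\beta$ is lowered slightly. This adds a small, slowly decaying exponential term which covers the negative part of the wave. At the end, the extra factor is turned into one of the true real factors of $D_\mu$.

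\paragraph{Notation} In this section $M(z)=\xi(\frac12+z)/\xi(\frac12)$. Let $\rho$ run over the zeros of $y\mapsto\xi(\frac12+iy)$ with positive real part, counted with multiplicity. Three known facts are used.
\begin{enumerate}
\item[(Z1)] The family $(\rho)$ is invariant under conjugation, $|\Im\rho|<\frac12$, $\sum|\rho|^{-2}<\infty$, and $M(z)=\prod_\rho(1+z^2/\rho^2)$. Also, $M$ decays exponentially in $|\Im z|$, uniformly in vertical strips. See~\cite{Ti}.
\item[(Z2)] The number $\mathcal N(y)$ of zeros with $\Re\rho\le y$ satisfies $|\mathcal N(y)-\frac y{2\pi}\log\frac y{2\pi e}|\le\log y$ for $y\ge10^{11}$. This is a weak form of Backlund's estimate~\cite{Ba}.
\item[(Z3)] Every $\rho$ with $\Re\rho\le3\cdot10^{12}$ is real (Platt and Trudgian~\cite{PT}).
\end{enumerate}
Divide the zeros into \emph{blocks}, each consisting of one real zero or one non-real conjugate pair. Number the blocks so that their real parts satisfy $\gamma_1\le\gamma_2\le\cdots$, and set
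\[Q_m(w)=\prod_{\rho\text{ in block }m}\Big(1+\frac{2w}{\rho^2}\Big),\qquad H_m=\prod_{j>m}Q_j,\qquad \ell_b(w)=1+\frac{2w}{b^2},\qquad\ell_\infty=1 .\]
By lemma~\ref{order}(a), the theorem is the assertion that $1\prec H_0$.

\begin{Lmm}[Complex step]\label{cplx}
Let $\alpha=a+i\omega$ with $\omega>0$, and let $Q(w)=(1+w/\alpha)(1+w/\bar\alpha)$. Let $0<\beta'<\beta<\infty$ and $d=a-\beta'$, and suppose that
\begin{equation}\label{cond}
d\ge\omega,\qquad(\beta-\beta')\big(e^{\pi d/2\omega}-2\big)\ge2d .
\end{equation}
Write $p(w)=1+w/\beta$ and $\tilde p(w)=1+w/\beta'$. If $H$, $\tilde pH$, $(1+w/a)\tilde pH$ and $\tilde pQH$ are admissible, then $pH\prec\tilde pQH$.
\end{Lmm}

\paragraph{Proof} The function $pH$ is admissible by lemma~\ref{real}. Let $G=p/(\tilde pQ)$. Then $(\lambda+a)G(\lambda)$ is a positive multiple of
\[\Big(1+\frac{\beta-\beta'}{\lambda+\beta'}\Big)\frac{\lambda+a}{(\lambda+a)^2+\omega^2},\]
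which is the Laplace transform of $e^{-at}k(t)$, where
\[k(t)=\cos\omega t+(\beta-\beta')\frac{de^{dt}-d\cos\omega t+\omega\sin\omega t}{d^2+\omega^2}.\]
For $\omega t\le\pi/2$ both terms are non-negative. For $\omega t\ge\pi/2$, (\ref{cond}) gives
\[k(t)\ge-1+(\beta-\beta')\frac{e^{\pi d/2\omega}-2}{2d}\ge0 .\]
So $(\lambda+a)G(\lambda)$ is the Laplace transform of a non-negative function. Convolving with $e^{-at}$, the same is true of $G$, and $G(0)=1$.

By (\ref{lin}) and the identity $Q(\lambda)-Q(w)=(\lambda-w)(\lambda+w+2a)/|\alpha|^2$, the transform (\ref{V}) equals
\[\frac{1-\beta'/\beta}{\lambda+\beta'}\,H(w)+\frac{(\lambda+a)G(\lambda)}{|\alpha|^2}\,\tilde p(w)H(w)+\frac{aG(\lambda)}{|\alpha|^2}\Big(1+\frac wa\Big)\tilde p(w)H(w).\]
Each term is the transform of a product of two non-negative measures. Hence $V\ge0$. \qed \medskip

The next two lemmas provide the admissible functions. The first shows that $\Phi$ stays positive when a moderate number of high zeros are inserted or deleted.

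\begin{Lmm}\label{stab}
Let $\gamma>0$. Let $R$ be an even rational function with real coefficients and $R(0)=1$, such that $MR$ is entire. Suppose that the zeros and poles of $R$ lie in $\{|\Re z|\le\frac12,\ |\Im z|\ge\frac56\gamma\}$, and that their total number $n$, with multiplicity, is at most $\sqrt\gamma/200$. Then $MR$ is the moment generating function of a symmetric probability law.
\end{Lmm}

\paragraph{Proof} Define
\[g(x)=\frac1{2\pi}\int_\R\xi(\tfrac12+c+iy)R(c+iy)e^{-(c+iy)x}\,dy .\]
By Cauchy's theorem and (Z1), this does not depend on $c\in\R$. Therefore $g$ is real and even, decays faster than any exponential, and satisfies $\int e^{zx}g(x)dx=\xi(\frac12+z)R(z)$. With $1$ in place of $R$, the same integral gives $\Phi$. It remains to show that $g(x)\ge0$ for $x\ge0$.

Fix $x\ge0$. Put $v=\pi e^{2x}\ge\pi$, choose $c=2v-\frac12$, and write $z=c+iy$ and $y=u\sqrt v$. All the terms of (\ref{phi}) are positive, so
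\begin{equation}\label{lower}
\Phi(x)\ge(4v^2-6v)e^{x/2-v}\ge2v^2e^{x/2-v}.
\end{equation}

\emph{The factor $R$.} Since $R$ has no real zeros or poles, $R(c)>0$. Let $\chi$ be a zero or pole. Then $\Re(z-\chi)\ge2v-1\ge3v/2$. If $|y|\le\gamma/2$, then also $|\Im(z-\chi)|\ge\gamma/3$, so that $|z-\chi|^2\ge v\gamma$. In particular $|c-\chi|^2\ge v\gamma$.

The ratio $R(z)/R(c)$ is a product of $n$ factors, of the form $1+iy/(c-\chi)$ for a zero and $1-iy/(z-\chi)$ for a pole. Put $\eta=|y|/\sqrt{v\gamma}=|u|/\sqrt\gamma$. Each factor differs from $1$ by at most $\eta$, except possibly for a pole when $|y|>\gamma/2$. In that case the difference is at most $|y|/v\le2\eta^2$. Both bounds are at most $e^{2\eta}-1$, and so
\begin{equation}\label{Rb}
|R(z)/R(c)-1|\le e^{2n\eta}-1\le e^{|u|/100}-1 .
\end{equation}

\emph{The factor $\xi$.} For $s=2v+iy$, $|\zeta(s)|\le\zeta(6)<1.02$ and $|s-1|\le2|\frac s2+1|$. Since $\pi^{-v}e^{-cx}=v^{-v}e^{x/2}$, it follows that
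\[|\xi(s)|e^{-cx}\le2.04\,v^{-v}e^{x/2}\,|\Gamma(v+2+iy/2)| .\]
For $a>0$ and real $b$, the product formula for $\Gamma$ gives
\[\log\frac{\Gamma(a)}{|\Gamma(a+ib)|}=\frac12\sum_{k\ge0}\log\Big(1+\frac{b^2}{(a+k)^2}\Big)\ge\frac12\sum_{k\ge0}\frac{b^2}{(a+k+|b|)^2}\ge\frac{b^2}{2(a+|b|)} .\]
With $a=v+2\le2v$ and $b=u\sqrt v/2$, the last expression is at least $u^2/(16+4|u|)\ge|u|/4-1$. By Stirling's inequality,
\[\Gamma(v+2)\le(v+1)\sqrt{2\pi v}\,v^ve^{-v+1/(12v)}\le3.5\,v^{v+3/2}e^{-v}.\]

Combining these bounds with (\ref{Rb}),
\[\Big|\frac{g(x)}{R(c)}-\Phi(x)\Big|\le\frac{2.04\cdot3.5}{2\pi}\,v^2e^{x/2-v}\int_\R e^{1-|u|/4}\big(e^{|u|/100}-1\big)du .\]
The integral equals $e/3$, so the right hand side is less than $1.1\,v^2e^{x/2-v}$. By (\ref{lower}), $g(x)>0$. \qed

\begin{Lmm}\label{adm}
If $\gamma_m\ge10^{12}$ and $b,\tilde b\in[\gamma_m-\log\gamma_m-1,\infty]$, then $\ell_b\ell_{\tilde b}H_m$ is admissible.
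\end{Lmm}

\paragraph{Proof} Write $\gamma=\gamma_m$ and $L=\log\gamma$. Choose $\tau\in(\gamma-L-2,\gamma-L-1)$, different from every $\gamma_j$. Let $R(z)$ be the value at $w=z^2/2$ of
\[\ell_b\ell_{\tilde b}\Big/\prod_{j\le m,\ \gamma_j>\tau}Q_j .\]
By (Z2), $\mathcal N(\gamma)-\mathcal N(\tau)\le(L+2)L/(2\pi)+2L\le L^2$. So $R$ has at most $2L^2+4$ zeros and poles. This is less than $\sqrt\gamma/200$: at $\gamma=10^{12}$ the two numbers are about $1531$ and $5000$, and their ratio decreases thereafter.

By lemma~\ref{stab}, $MR$ is the moment generating function of a symmetric law. By (Z1) it satisfies the hypotheses of lemma~\ref{peel}. Its zeros with $0<\Im z<\tau$ are the points $i\rho$ with $\Re\rho<\tau$, and removing them leaves $(\ell_b\ell_{\tilde b}H_m)(z^2/2)$. \qed

\paragraph{Proof of theorem~\ref{thxi}. Part 1: the high zeros.} Let $m_0$ be the last index with $\gamma_{m_0}\le3\cdot10^{12}$. By (Z2), $\gamma_{m_0}>2\cdot10^{12}$. For $m\ge m_0$ set
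\[b_m=\gamma_m-\log\gamma_m-\frac1{m+1},\qquad b_m'=\gamma_m-\log\gamma_m-\frac1m .\]
For $m>m_0$ these satisfy $b_{m-1}\le b_m'<b_m$, and the claim is that
\begin{equation}\label{chain}
\ell_{b_m}H_m\prec\ell_{b_m'}H_{m-1}\prec\ell_{b_{m-1}}H_{m-1}.
\end{equation}
Lemma~\ref{adm} supplies every admissibility hypothesis needed below. The second relation in (\ref{chain}) is lemma~\ref{real}. If block $m$ is real, two applications of lemma~\ref{real} give $\ell_{b_m}H_m\prec\ell_{b_m'}H_m\prec\ell_{b_m'}Q_mH_m$, which is the first relation.

Suppose instead that block $m$ is $\gamma\pm i\delta$, with $0<\delta<\frac12$, and put $L=\log\gamma$. Apply lemma~\ref{cplx} with $H=H_m$ and
\[a=\frac{\gamma^2-\delta^2}2,\qquad\omega=\gamma\delta\le\frac\gamma2,\qquad\beta=\frac{b_m^2}2,\qquad\beta'=\frac{(b_m')^2}2 .\]
Here $1+w/a=\ell_{\tilde b}$ with $\tilde b=\sqrt{\gamma^2-\delta^2}>\gamma-1$, so only (\ref{cond}) has to be checked. Since $L\le\gamma-b_m'\le L+1$,
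\[0.99\,\gamma L\le d=\tfrac12\big((\gamma-b_m')(\gamma+b_m')-\delta^2\big)\le\gamma(L+1).\]
Hence $d\ge\omega$ and $e^{\pi d/2\omega}\ge\gamma^3$. By (Z2), $m+1\le\mathcal N(\gamma)+1\le\gamma L$, so
\[\beta-\beta'=\frac{b_m+b_m'}{2m(m+1)}\ge\frac1{2\gamma L^2}.\]
It follows that
\[(\beta-\beta')(e^{\pi d/2\omega}-2)\ge\frac{\gamma^2}{4L^2}\ge2\gamma(L+1)\ge2d,\]
because $\gamma\ge8L^2(L+1)$ when $\gamma\ge10^{12}$. This proves (\ref{chain}).

Put $b=b_{m_0}$. By transitivity, $\ell_{b_m}H_m\prec\ell_bH_{m_0}$ for all $m>m_0$. As $m\to\infty$, $\ell_{b_m}H_m\to1$ pointwise. Lemma~\ref{order}(c) gives
\[1\prec\ell_bH_{m_0}.\]

\paragraph{Part 2: the low zeros.} By (Z3), $Q_m=\ell_{\gamma_m}$ for $m\le m_0$. Let $m_1$ be the last index with $\gamma_{m_1}\le b$. Then $m_1<m_0$, and $\gamma_{m_1}\ge10^{12}$ by (Z2). By lemma~\ref{adm}, $\ell_bH_m$ is admissible for $m_1\le m\le m_0$. By (Z3) and lemma~\ref{peel} with $\tau=\gamma_m$, $H_m$ is admissible for $1\le m\le m_0$. Lemma~\ref{real} now justifies each relation in
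\[\ell_bH_{m_0}\prec\ell_bH_{m_0-1}\prec\dots\prec\ell_bH_{m_1}\prec\ell_{\gamma_{m_1}}H_{m_1}=H_{m_1-1}\prec\dots\prec H_0 .\]
Therefore $1\prec H_0$, and the Riemann law is attainable. The Laplace transform of $T$ follows from (\ref{wald}). \qed

\section{Proof of theorem~\ref{thex}}\label{secex}
Put $\delta=\sqrt3\pi/2$, so that $K=\cosh\delta$. Numerically, $15<2K<16$ and $\sinh\delta>7.5$. With $z=\sqrt{2\lambda}$ and $c=\cosh z$,
\[D_\mu(\lambda)=\frac{c(c+K)}{1+K},\qquad\frac1{D_\mu(\lambda)}=\frac{1+K}K\Big(\frac1c-\frac1{c+K}\Big).\]

\paragraph{Part 1: Wald's identity has a solution.} Let $u_n=\sinh(n\delta)/\sinh\delta$. For $z>\delta$,
\[\frac1c=2\sum_{n\ge1}\sin\frac{n\pi}2\,e^{-nz},\qquad\frac1{c+K}=2\sum_{n\ge1}(-1)^{n-1}u_ne^{-nz}.\]
The function $e^{-nz}$ is the Laplace transform of $\vartheta_n(t)=n(2\pi t^3)^{-1/2}e^{-n^2/2t}$. Let $f_0$ and $f_K$ be the functions obtained by inverting the two series term by term. Then
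\[f_0-f_K=2\sum_{n\ge2}(-1)^nd_n\vartheta_n,\qquad|d_n-u_n|\le1 .\]
For $n\ge2$, $u_n>15$ and $u_{n+1}\le16u_n$, so $0<d_{n+1}\le18d_n$. For $t\le\frac12$, $\vartheta_{n+1}/\vartheta_n\le\frac32e^{-5}<\frac1{18}$. The series is then alternating with decreasing terms, and so $f_0(t)>f_K(t)$.

Poisson summation gives the alternative expressions
\begin{align*}
f_0(t)&=\pi\sum_{n\ge0}(-1)^n(n+\tfrac12)e^{-\pi^2(n+1/2)^2t/2},\\
f_K(t)&=-\frac1{\sinh\delta}\sum_{n\in2\mathbb Z+1}(\delta+in\pi)e^{(\delta+in\pi)^2t/2}.
\end{align*}
Since $\delta^2-\pi^2=-\pi^2/4$, it follows that for $t\ge\frac12$,
\begin{align*}
e^{\pi^2t/8}f_0(t)&\ge\frac\pi2\big(1-3e^{-\pi^2/2}\big)>1.5,\\
e^{\pi^2t/8}|f_K(t)|&\le\frac{2\pi}{7.5}\sum_{n=1,3,5,\dots}\sqrt{n^2+\tfrac34}\;e^{-(n^2-1)\pi^2/4}<1.2 .
\end{align*}
Thus $f=\frac{1+K}K(f_0-f_K)$ is positive on $(0,\infty)$, and it decays exponentially. Its Laplace transform equals $1/D_\mu$ for large $\lambda$, and hence for all $\lambda\ge0$ by analytic continuation. So $f$ is a probability density, and a variable $T$ with this density satisfies (\ref{wald}).

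\paragraph{Part 2: the criterion fails.} Only the atom at $2$ contributes to (\ref{U}) when $x=1$. Therefore
\[W(\lambda):=2K\,U(\lambda,1)=\frac{K\sinh z}{z\,c(c+K)}=\frac d{d\lambda}\log\frac c{c+K}.\]
The poles of $W$ are at $-n^2\pi^2/8$, with residue $1$, and at $(\delta+in\pi)^2/2$, with residue $-1$, for odd $n$. None lies to the right of the line $\Re\lambda=-\pi^2/8$. Exactly three lie on it: $-\pi^2/8$ and $-\pi^2/8\pm i\pi\delta$.

Suppose that $W$ were completely monotone, and hence the Laplace transform of a non-negative measure. The abscissa of convergence of such a transform is a singular point~\cite[chapter II]{Wi}, so the integral would converge for $\Re\lambda>-\pi^2/8$. The classical inequality $3+4\cos\theta+\cos2\theta\ge0$ would then give
\[3W(\sigma)+4\Re W(\sigma+i\pi\delta)+\Re W(\sigma+2i\pi\delta)\ge0,\qquad\sigma>-\pi^2/8 .\]
Multiplying by $\sigma+\pi^2/8$ and letting $\sigma\downarrow-\pi^2/8$ yields $3-4\ge0$, a contradiction. By theorem~\ref{thcrit}, $\mu$ is not attainable. \qed

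\section{Conclusion}
The attainable laws include every Lee--Yang law and the Riemann law, and they form a proper subclass of the solutions of Wald's identity. Theorem~\ref{thcrit} characterises them by a condition on $\mu$ alone. It does not parametrise them, and a description in terms of the zeros of the characteristic function is not obtained here. The stopping times constructed may use independent randomisation.

Theorem~\ref{thxi} shows that the existence of an independent stopping time cannot serve as a test of the Riemann hypothesis. By theorem~\ref{thly}, the hypothesis is equivalent to the further statement that the time $T$ of theorem~\ref{thxi} has the law of a sum of independent exponential variables. Nothing proved here decides that statement.

\end{document}
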